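# Zeeman Coupling of Zero Sound to the $J=1^-$ Modes of $^3$He-B: The Line Shape at the Pair-Breaking Edge

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A magnetic field produces a peak and an anti-peak in the attenuation of zero sound near the pair-breaking edge of $^3$He-B. McKenzie and Sauls showed that gap distortion gives no direct coupling of sound to the $J=1^-$ modes, and estimated an indirect coupling of order $H^3$. Ashida, Hara and Nagai later found numerically that the $M=0$ mode contributes a sizable peak. We solve the problem analytically for weak fields, including Fermi-liquid effects and the finite wavevector of the sound. The coupling is linear in $H$ and comes from Zeeman mixing with the $J=2^-$ modes. Within a Larmor frequency $\omega_L$ of the edge the attenuation is proportional to $\sqrt{\omega_L}$ times a universal function, which is algebraic at long wavelengths. In that limit the $J=1^-$ modes are damped resonances at $2\Delta-0.40i\,\omega_L$ and $2\Delta\mp0.60\,\omega_L-0.32i\,\omega_L$. For propagation along the field the $M=0$ resonance produces a maximum and a minimum separated by $0.46\,\omega_L$.

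---

In a magnetic field the attenuation of zero sound in superfluid $^3$He-B develops structure near $\omega=2\Delta$ [1–3]. When the zero-field attenuation is subtracted, a peak and an anti-peak remain. Schopohl and Tewordt (ST) [4] proposed that gap distortion couples sound to the $J=1^-$, $M=\pm1$ modes, with sharp frequencies $2\Delta-Mg\omega_L$. McKenzie and Sauls (MS) [5] showed that this coupling cancels. They estimated the remaining coupling, through the $J=2^-$ modes, to be of order $H^3$, and left the mechanism open.

The closest earlier work is that of Ashida, Hara and Nagai (AHN) [6], who derived a long-wavelength dispersion relation for arbitrary field and evaluated it numerically. They found a peak due to the $J=1^-$, $M=0$ mode even in weak fields, and attributed the observed anomalies to this mode together with pair-breaking cusps. To our knowledge no analytic theory has been given for the line shape, its dependence on field and wavevector, or the widths of the modes.

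An expansion in powers of $H$ cannot supply such a theory. The field lowers the pair-breaking threshold to $2\Delta-\omega_L$ [4,7], so the modes lie inside the continuum. The wavevector also shifts the edge, by up to $(qv_f)^2/4\Delta$. We keep both effects to all orders by using the variables

$$\delta=\frac{\omega_L}{\Delta},\qquad x=\frac{\omega-2\Delta}{\omega_L},\qquad \kappa=\frac{(qv_f)^2}{4\Delta\,\omega_L}, \tag{1}$$

where $\Delta$ is the zero-field gap. We take $\delta\to0$ at fixed $T<T_c$, with $\kappa$ bounded and $x$ in a compact subset of ${\rm Im}\,x>0$. The imaginary part represents a frequency resolution that is an arbitrarily small fraction of $\omega_L$, and it is removed at the end.

We use collisionless weak-coupling theory [8] with particle-hole symmetry and a $p$-wave interaction $V_1$. We retain $F_0^s$, $F_1^s$, $F_2^s$ and arbitrary $F_\ell^a$, and neglect the dipole energy. The orbital axes are chosen so that the zero-field order parameter is $\Delta\hat p$, and $\hat z$ is the field direction in these axes. We set $\hbar=k_B=1$, and $\Delta=1$ during the derivation. We write $u=\hat p\cdot\hat z$, $\mu=\hat p\cdot\hat q$, $\eta=qv_f\mu$ and $s=\omega/qv_f$, so that $\eta^2$ and $s^{-2}$ are $O(\delta)$. Angular brackets denote Fermi-surface averages.

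The equilibrium Nambu Hamiltonian is

$$\mathcal H(\xi)=\xi\tau_3+\tau_1\,\vec\Delta\cdot\vec\sigma-\tfrac12\,\vec\Omega\cdot\vec\sigma,\qquad \vec\Delta=\hat p+O(\delta^2). \tag{2}$$

The Zeeman field $\vec\Omega(\hat p)$ includes the exchange field. It is even in $\hat p$, so to first order in $H$ rotational symmetry makes it a combination of $\hat z$ and $u\hat p$. Hence $\vec\Omega\cdot\hat p=\omega_Lu+O(\delta^3)$, which defines the effective Larmor frequency. A sound wave adds

$$\mathcal V=\varepsilon^+\tau_3+\varepsilon^-+\tau_2\,\vec d\cdot\vec\sigma, \tag{3}$$

where $\varepsilon^\pm$ are the Landau fields even and odd in $\hat p$, and $\vec d$ is the fluctuation of the imaginary part of the order parameter. No other mean field is excited [9]. The change $\rho'$ of the density matrix obeys

$$\omega\rho'=\mathcal H_+\rho'-\rho'\mathcal H_-+\mathcal V\rho_--\rho_+\mathcal V, \tag{4}$$

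with $\mathcal H_\pm=\mathcal H(\xi\pm\eta/2)$, $\rho_\pm=f(\mathcal H_\pm)$, and $f$ the Fermi function.

Let ${\rm Tr}=\frac14\int d\xi\,{\rm tr}$, and define

$$\nu^+={\rm Tr}\,\tau_3\rho',\quad \nu^-={\rm Tr}\,\rho',\quad \vec Y=-{\rm Tr}\,\tau_2\vec\sigma\rho',\quad \vec Y_0=-{\rm Tr}\,\tau_1\vec\sigma f(\mathcal H).$$

If $\nu_\ell$ is the $\ell$th harmonic part of $\nu^++\nu^-$, then $\varepsilon^+=\varepsilon_0+F_2^s\nu_2/5$ and $\varepsilon^-=F_1^s\nu_1/3$. For free propagation $\varepsilon_0=F_0^s\nu_0$. We allow $\varepsilon_0$ to contain an external potential as well, so that $\omega$ and the real wavevector $q$ are independent. The gap equations state that $\vec Y-\vec d/V_1$ and $\vec R=\vec Y_0-\vec\Delta/V_1$ have no $p$-wave part. Since $\vec R$ vanishes in zero field and is even in $H$, it is $O(\delta^2)$.

The Landau fields can be removed by a standard gauge transformation. Put

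$$\phi=-2i\,\frac{\omega\varepsilon^++\eta\varepsilon^-}{\omega^2-\eta^2},\qquad \vec D=\vec d+\phi\,\vec\Delta,\qquad W=\tau_2\,\vec D\cdot\vec\sigma, \tag{5}$$

and $X=-\frac i2\phi\tau_3-(\eta\varepsilon^++\omega\varepsilon^-)/(\omega^2-\eta^2)$. Then $\mathcal V=W+\mathcal H_+X-X\mathcal H_--\omega X$. The terms in $X$ contribute $\rho_+X-X\rho_-$ to $\rho'$, and hence $-\phi\vec Y_0$ to $\vec Y$. The response to $W$ defines a $3\times3$ kernel $K(\hat p)$,

$$\vec D'^*\cdot K\vec D=\frac{\vec D'^*\cdot\vec D}{V_1}-\frac14\int d\xi\sum_{n,m}\frac{(f_m-f_n)\,W'^*_{nm}W_{nm}}{E_n-E_m-\omega}, \tag{6}$$

where $n$ and $m$ label eigenstates of $\mathcal H_+$ and $\mathcal H_-$. Thus $\vec Y=\vec D/V_1-K\vec D-\phi\vec Y_0$, and the time-dependent gap equation becomes

$$\big\langle\vec d'^*\cdot(K\vec D+\phi\vec R)\big\rangle=0\quad\text{for every }\vec d'\text{ linear in }\hat p. \tag{7}$$

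Taking ${\rm Tr}$ and ${\rm Tr}\,\tau_3$ of eq. (4), and using ${\rm Tr}\,\tau_3(\rho_--\rho_+)=\eta$, gives

$$\nu^-=\frac\mu s(\nu^++\varepsilon^+),\qquad \nu^+=\frac\mu s(\nu^-+\varepsilon^-)+\frac Z\omega, \tag{8}$$

where $Z=2i(\vec d\cdot\vec Y_0-\vec\Delta\cdot\vec Y)=2i(\vec\Delta\cdot K\vec D+\vec D\cdot\vec R)$. Equation (7) with $\vec d'=\vec\Delta$ gives $\langle Z\rangle=0$, which expresses particle conservation. So far no expansion in $H$ or $q$ has been made.

We now evaluate $K$ near the edge. Resolve $\vec D$ into a longitudinal component $D_\parallel=\vec D\cdot\hat p$ and transverse components $D_h=D_\theta+ihD_\varphi$, $h=\pm1$, where $\theta,\varphi$ are the polar angles of $\hat p$.

The singular terms in eq. (6) are those with $E_n>0>E_m$ and $|\xi|<1$. All other terms have denominators bounded away from zero, and their sum is smooth in $\omega$, $\eta$ and $H$. It is also even in $\eta$, as is seen by conjugating with $\tau_1$ and letting $\xi\to-\xi$. This regular part therefore differs by $O(\delta)$ from its value at $\omega=2$, $\eta=H=0$.

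For the singular terms let $E=(\xi^2+1)^{1/2}$, $\cot\beta=\xi$ with $0<\beta<\pi$, and $\zeta=|\xi|+\delta^{1/2}$. In zero field the eigenvectors of $\mathcal H$ with energies $+E$ and $-E$ are

$$\big(\cos\tfrac\beta2,\ h\sin\tfrac\beta2\big)\otimes|h\rangle,\qquad \big(\sin\tfrac\beta2,\ -h\cos\tfrac\beta2\big)\otimes|h\rangle,$$

where $\hat p\cdot\vec\sigma|h\rangle=h|h\rangle$. The two bands are separated by a gap. A unitary transformation $1+O(\delta)$ therefore block-diagonalizes $\mathcal H_\pm$ in the field, leaving in each band the projected Zeeman term plus $O(\delta^2)$. The projected term has diagonal elements $-h\delta u/2$. Its off-diagonal elements are $O(\delta\cos\beta_\pm)=O(\delta\zeta)$, where $\beta_\pm=\beta(\xi\pm\eta/2)$.

The pair-breaking transitions, from helicity $h$ in the lower band, are then

$$\begin{aligned}
h\to h:&\quad W_{nm}=iD_\parallel\cos\tfrac{\beta_+-\beta_-}2\simeq iD_\parallel, & E_n-E_m&\simeq2E+\tfrac14\eta^2,\\
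h\to-h:&\quad W_{nm}=ihD_h\cos\tfrac{\beta_++\beta_-}2\simeq ih\frac\xi ED_h, & E_n-E_m&\simeq2E+\tfrac14\eta^2+h\delta u,
\end{aligned} \tag{9}$$

with $f_m-f_n\simeq\tanh(E/2T)$. These approximations change the vertices and thermal factors by $O(\delta)$, and the map $W\mapsto\mathcal H_+W-W\mathcal H_-$ by $O(\delta\zeta)$.

Because ${\rm Im}\,x>0$, the resolvent of this map is $O(\zeta^{-2})$, and it changes by $O(\delta\zeta^{-3})$. A transverse vertex is $O(\zeta)$ and a longitudinal vertex is $O(1)$. The errors in the integrand are therefore $O(\delta/\zeta)$, $O(\delta/\zeta^2)$ and $O(\delta/\zeta^3)$ for the transverse, mixed and longitudinal elements of $K$.

Two integrals remain. With $t=\tanh(\Delta/2T)$ and $z=O(\delta)$, they are

$$\begin{aligned}
\int_{-1}^1 d\xi\,\frac{\tanh(E/2T)}{2E-2+z}&=\frac{\pi t}{\sqrt z}+O(1),\\
\int_{-1}^1 d\xi\,\frac{\xi^2\tanh(E/2T)}{E^2}\left[\frac1{2E-2+z}-\frac1{2E-2}\right]&=-\pi t\sqrt z+O(\delta).
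\end{aligned} \tag{10}$$

The term subtracted in the second line combines with the regular part to give the transverse kernel at $\omega=2$, $\eta=H=0$. This equals $V_1^{-1}-\int d\xi\,\tanh(E/2T)/2E$, which vanishes by the gap equation. The mixed elements vanish in zero field by axial symmetry about $\hat p$. We obtain

$$\vec D'^*\cdot K\vec D\simeq\frac{\pi t}4\left[\delta^{1/2}\sum_{h=\pm1}r_h\,D_h'^*D_h-\frac{2}{\delta^{1/2}\,r_0}\,D_\parallel'^*D_\parallel\right], \tag{11}$$

$$r_h=\sqrt{hu+\kappa\mu^2-x},\qquad h=0,\pm1. \tag{12}$$

The remainders in eq. (11) are $O(\delta\ln\delta^{-1})$, $O(\delta^{1/2})$ and $O(1)$ for the transverse, mixed and longitudinal elements, uniformly in $\hat p$. The square roots are principal values and lie in the fourth quadrant.

Next consider the Landau equations (8), with $\nu_0=1$. The remainders below are proportional to $\max|\nu^+|$, which will turn out to be $O(1)$. The average of the second equation fixes the longitudinal part of $\nu_1+\varepsilon^-$ to be $3s\mu$. By the first equation all other parts of $\nu^-$ are $O(s^{-1})$, and its first moment gives

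$$\frac{3s^2}{1+F_1^s/3}=1+\varepsilon_0+2\Big(1+\frac{F_2^s}5\Big)\Pi,\qquad \Pi=\langle P_2(\mu)\,\nu^+\rangle.$$

For free propagation this is the dispersion relation

$$\frac{\omega^2}{q^2c_1^2}=1+2\,\frac{1+F_2^s/5}{1+F_0^s}\,\Pi, \tag{13}$$

where $c_1$ is the velocity of first sound. Substituting back into eqs. (8) and (5), we find

$$\nu^+=3\mu^2+\frac Z\omega+O(\delta),\qquad \frac{i\omega\phi}2=\varepsilon_0+3\mu^2+\frac{F_2^s}5\nu_2+O(\delta). \tag{14}$$

The constant part of $\phi$ can be absorbed into $\vec d$, and it drops out of the term $\phi\vec R$ in eq. (7). Write the quadrupolar part as $\phi_2=\hat p\cdot Q\hat p$, with $Q$ symmetric and traceless. Without loss of generality,

$$\vec D=\vec w+\vec A\times\hat p+S\hat p+O(\delta)\,\hat p+O(\delta^2),\qquad \vec w=\phi_2\hat p-Q\hat p. \tag{15}$$

Here $S$ is symmetric, $\vec A$ is the amplitude of the $J=1^-$ modes, and $\vec w$ is transverse.

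First take $\vec d'=S'\hat p$ in eq. (7), with $S'$ symmetric. The leading term is proportional to $\delta^{-1/2}\langle r_0^{-1}(\hat p\cdot S'\hat p)^*(\hat p\cdot S\hat p)\rangle$. This form is nondegenerate, because ${\rm Im}\,r_0^{-1}>0$ and $\hat p\cdot S\hat p$ determines $S$. The terms not involving $S$ are $O(\delta^{1/2})(1+|\vec A|)$. Hence $S=O(\delta)(1+|\vec A|)$. Physically, the $J=0^-$ and $J=2^-$ amplitudes adjust so as to cancel the longitudinal drive, and what is left is the transverse field $\vec w$.

Now take $\vec d'=\vec e_i=\hat x_i\times\hat p$, with $\hat x_i$ the Cartesian unit vectors. Define

$$\{\vec a,\vec b\}=\frac{15}4\Big\langle\sum_{h=\pm1}r_h\,a_h^*b_h\Big\rangle,\qquad C_{ij}=\{\vec e_i,\vec e_j\}. \tag{16}$$

Equations (7) and (11) give the equation of motion of the $J=1^-$ modes,

$$\sum_jC_{ij}A_j=-\{\vec e_i,\vec w\}+O(\delta^{1/2}\ln\delta^{-1})\,(1+|\vec A|). \tag{17}$$

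The matrix $C$ is invertible for all ${\rm Im}\,x\ge0$, because ${\rm Re}\,r_h-{\rm Im}\,r_h>0$ almost everywhere on the Fermi surface. Thus $\vec A=O(1)$ and $D_\parallel=O(\delta)$, and eq. (11) gives $Z=O(\delta^{1/2})$. Equation (14) then shows that $\nu^+=3\mu^2+O(\delta^{1/2})$ and $\phi_2=-2i(1+F_2^s/5)P_2+O(\delta^{1/2})$.

It remains to compute $\Pi=\frac25+\langle P_2Z\rangle/\omega+O(\delta)$. Subtracting eq. (7) with $\vec d'=\frac32\mu\hat q-\frac12\hat p$ from $\langle P_2\,\vec\Delta\cdot K\vec D\rangle$, we get

$$\langle P_2Z\rangle=-3i\,\langle\vec v\cdot K\vec D\rangle+O(\delta^2),\qquad \vec v=\mu(\hat q-\mu\hat p).$$

To leading order $\vec w=3i(1+F_2^s/5)\,\vec v$. Inserting eqs. (11) and (17), we arrive at the main result:

$$\boxed{\ \Pi=\frac25+\frac{3\pi}{10}\Big(1+\frac{F_2^s}5\Big)\tanh\!\Big(\frac\Delta{2T}\Big)\,\delta^{1/2}\,\Phi+O(\delta\ln\delta^{-1})\ } \tag{18}$$

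$$\Phi=\{\vec v,\vec v\}-\sum_{i,j}\{\vec v,\vec e_i\}\,(C^{-1})_{ij}\,\{\vec e_j,\vec v\}. \tag{19}$$

The function $\Phi$ depends only on $x$, $\kappa$ and the angle $\Theta$ between $\hat q$ and $\hat z$. Its first term is the pair-breaking continuum. Its second term is the contribution of the $J=1^-$ modes, and is of the same order.

Since $C$ remains invertible, $\Phi$ is continuous up to the real axis. The constants in our estimates grow at most as powers of $1/{\rm Im}\,x$, so ${\rm Im}\,x$ may be sent to zero as a sufficiently small power of $\delta$. By eq. (13), the attenuation in this limit is

$$\alpha=-\alpha_0\,{\rm Im}\,\Phi,\qquad \alpha_0=\frac{3\pi}{5c_1}\,\frac{(1+F_2^s/5)^2}{1+F_0^s}\,\sqrt{\Delta\,\omega_L}\ \tanh\frac\Delta{2T}. \tag{20}$$

As a check, $\Phi\to\sqrt{-x}$ for large $|x|$. Equation (18) with $F_2^s=0$ then agrees with the zero-field result [8]

$$\Pi=\frac25\left[1-\frac35\,\lambda\,\frac{\omega^2-4\Delta^2}{\omega^2-12\Delta^2/5}\right],$$

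in which the Tsuneto function near the edge is $\lambda\simeq\pi\Delta t/\sqrt{4\Delta^2-\omega^2}$.

At long wavelengths, $\kappa=0$, the integrals are elementary. The form (16) then conserves $M$. Since $\vec v=\frac13\nabla_{\hat p}P_2(\mu)$, the addition theorem gives

$$\Phi=\tfrac14(3\cos^2\Theta-1)^2\,\Phi_0+\tfrac32\sin^2\Theta\cos^2\Theta\,(\Phi_1+\Phi_{-1})+\tfrac38\sin^4\Theta\,(\Phi_2+\Phi_{-2}). \tag{21}$$

Put $y=hu$, so that $r_h=\sqrt{y-x}$. Up to constants and the factor $e^{iM\varphi}$, the helicity components of the $J=1$ and $J=2$ fields are:

- For $M=0$: $e_h=h\sin\theta$ and $v_h=y\,e_h$.
- For $M=\pm1$: $e_h=1-My$ and $v_h=(y+M/2)\,e_h$.
- For $M=\pm2$: there is no $J=1$ field, and $|v_h|^2=(1-y^2)(1\mp y)^2$.

Adding a multiple of $\vec e$ to $\vec v$ does not change eq. (19). Therefore

$$\begin{aligned}
\Phi_M&=\frac1{N_M}\Big(m_2-\frac{m_1^2}{m_0}\Big),\qquad m_k=\int_{-1}^1w_M(y)\,(y-x)^{k+1/2}\,dy\qquad(M=0,\pm1),\\
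\Phi_{\pm2}&=\frac58\int_{-1}^1(1-y^2)(1\mp y)^2\sqrt{y-x}\,dy .
\end{aligned} \tag{22}$$

Here $w_0=1-y^2$, $w_{\pm1}=(1\mp y)^2$, and $N_M=\int w_M(y+M/2)^2dy$, so that $N_0=4/15$ and $N_{\pm1}=2/5$. For $M=0$, two integrations by parts give $m_k=8G_n/[(n-2)n(n+2)]$ with $n=2k+5$, and

$$\Phi_0=\frac{10}{231}\,G_9-\frac2{63}\,\frac{G_7^2}{G_5},\qquad G_n=(n+2x)(1-x)^{n/2}+(n-2x)(-1-x)^{n/2}. \tag{23}$$

For real $x>-1$, $\sqrt{-1-x}=-i\sqrt{1+x}$. For $\vec q\parallel\hat z$ and any $\kappa$, only $M=0$ contributes, and the first line of eq. (22) holds with $m_k=\int_{-1}^1(1-y^2)\,y^k\sqrt{y+\kappa y^2-x}\,dy$.

These formulas identify the coupling. The source term in eq. (17) is proportional to $\int w_M\,(y+M/2)\sqrt{y-x}\,dy$, which tends to $N_M/(2\sqrt{-x})$ for large $|x|$. With the prefactor $\delta^{1/2}$ in eq. (11), the coupling is thus proportional to $\lambda\,\omega_L$. It is linear in the field for all three modes.

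The coupling retained by MS is proportional to $\lambda$ times $\omega^2-4\Delta^2$ times the gap distortion, and is smaller by two powers of $H$. The larger term is already present in their gap equation. Its Zeeman part connects $J=1$ with $J=2$, since for traceless symmetric $S$

$$\big\langle u\,(\vec A^*\times\hat p)\cdot(\hat p\times S\hat p)\big\rangle=-\tfrac15\,\vec A^*\cdot S\hat z .$$

Their conclusion that gap distortion gives no direct drive is unaffected, and gap distortion plays no part in eq. (18).

Because $C$ is invertible on the real axis, $\Phi$ contains no sharp $J=1^-$ line. The modes appear instead as zeros of $m_0$ continued downward through $-1<x<1$. (Such a continuation is used in Ref. [10] for the amplitude mode of an $s$-wave superfluid.) For $M=0$ with $x=-i\gamma$, and for $M=\pm1$, the condition $m_0=0$ reads

$$5\arctan\gamma-2\arctan\frac{2\gamma}5=\frac\pi2,\qquad (1+Mx)^{3/2}(23-10Mx+2x^2)=-2iM\,(1-Mx)^{7/2}. \tag{24}$$

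These equations have the roots $\gamma=0.396$ and $x=-0.60M-0.32i$. In place of the real frequencies of ST we therefore have

$$\omega_{1^-,0}=2\Delta-0.40\,i\,\omega_L,\qquad \omega_{1^-,\pm1}=2\Delta\mp0.60\,\omega_L-0.32\,i\,\omega_L . \tag{25}$$

The widths are linear in the field, are comparable to the splitting, and persist at $T=0$.

Finally we consider the two principal geometries, at $\kappa=0$. By eq. (21) the $M=\pm1$ modes contribute to neither. For $\vec q\parallel\hat z$, $\alpha_\parallel/\alpha_0=-{\rm Im}\,\Phi_0$. For $\vec q\perp\hat z$ and $|x|\le1$, with $b=1+x$,

$$\frac{\alpha_\perp}{\alpha_0}=-\frac14\,{\rm Im}\,\Phi_0+b^{5/2}\Big(\frac12-\frac{3b}7+\frac{4b^2}{21}-\frac{8b^3}{231}\Big). \tag{26}$$

In the same units the zero-field attenuation $\alpha_{H=0}$ is $\sqrt x$ for $x>0$ and zero otherwise. Evaluating eqs. (23) and (26) gives:

| $x$ | −0.5 | −0.3 | −0.1 | 0 | 0.1 | 0.3 | 0.4 | 0.5 | 0.6 | 1 |
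|---|---|---|---|---|---|---|---|---|---|---|
| $\alpha_\parallel/\alpha_0$ | 0.288 | 0.566 | 0.748 | 0.701 | 0.573 | 0.370 | 0.361 | 0.403 | 0.478 | 0.871 |
| $(\alpha_\perp-\alpha_{H=0})/\alpha_0$ | 0.130 | 0.257 | 0.374 | 0.402 | 0.097 | −0.092 | −0.129 | −0.141 | −0.137 | −0.060 |

The parallel attenuation vanishes at $x=-1$, equals $2428/3465$ at $x=0$, is about half as large at $x=0.4$, and equals $1280\sqrt2/2079$ at $x=1$. It therefore has a maximum followed by a minimum, without any subtraction. They lie at $x\approx-0.095$ and $x\approx0.365$, and their heights are in the ratio $2.1$. By continuity both persist for small $\kappa$.

This structure is due entirely to the $J=1^-$, $M=0$ mode, because the continuum term $-{\rm Im}\{\vec v,\vec v\}$ is a nondecreasing function of $x$. One resonance produces both features by interfering with the continuum, in the manner described by Fano [11].

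For the perpendicular geometry of the experiments [2,3,6], the subtracted spectrum has a peak of height $0.40\,\alpha_0$ at $\omega=2\Delta$. It has a negative anti-peak of depth $0.14\,\alpha_0$ at $\omega\approx2\Delta+0.52\,\omega_L$. The second term of eq. (19) supplies about 20% of the peak and 30% of the anti-peak. The rest comes from the Zeeman splitting of the continuum, in line with the mixed origin found numerically by AHN.

In summary, Zeeman mixing with the $J=2^-$ modes couples zero sound to all three $J=1^-$ modes at first order in the field. Equations (18) and (19) give the resulting velocity and attenuation near the edge for any direction of propagation, including finite wavevector. At long wavelengths the peak and anti-peak separate linearly with $\omega_L$, their strengths scale as $\sqrt{\Delta\omega_L}\,\tanh(\Delta/2T)$, and the line shape has no adjustable parameter. The result is asymptotic. It does not resolve cusps on the scale $\omega_L^2/\Delta$, and its relative error, $O(\delta^{1/2}\ln\delta^{-1})$, need not be small at the fields used so far. We have not fitted the existing data. The most direct test would be a low-temperature measurement with $\vec q\parallel\hat z$ at high pressure, where $\kappa$ is smallest.
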